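\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\title{Approximating Flexible Graph Connectivity without Arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\fgc}{\mathrm{FGC}}
\newcommand{\pqfgc}{(p,q)\text{-}\fgc}
\newcommand{\onekfgc}{(1,k)\text{-}\fgc}
\newcommand{\konefgc}{(k,1)\text{-}\fgc}
\newcommand{\twoecss}{2\text{-}\mathrm{ECSS}}
\newcommand{\capk}[1][k]{\mathrm{Cap}\text{-}#1\text{-}\mathrm{ECSS}}
\newcommand{\umax}{u_{\max}}
\newenvironment{proofof}[1]{\begin{proof}[{Proof of #1}]}{\end{proof}}

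\begin{document}

\begin{abstract}
Boyd, Cheriyan, Haddadan and Ibrahimpur obtained a $2$-approximation
algorithm for Flexible Graph Connectivity ($\fgc$). They extended it to a
$(k+1)$-approximation for $\onekfgc$ and to a $\min(k,2\umax)$-approximation
for the Capacitated $k$-Connected Subgraph problem. Their proofs depend on
Edmonds' theorem on disjoint arborescences and on weighted matroid
intersection. We prove all three results without these tools. The algorithm
returns the support of an optimal extreme point of a cut LP. The classical
fact that this point is integral is derived from one counting identity, with
no laminar families, total unimodularity or LP duality. We quote only the
max-flow min-cut theorem and the polynomial-time solvability of linear
programs, and only to bound the running time.

As a supplement, we deduce their $4$-approximation for $\konefgc$ in a few
lines from Jain's theorem on survivable network design.
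\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In survivable network design, one looks for a cheap subgraph that stays
connected when some of its edges fail. The \textit{Flexible Graph
Connectivity} model of Adjiashvili, Hommelsheim and M\"uhlenthaler \cite{AHM}
describes networks in which only some of the edges are liable to fail.

Let $G=(V,E)$ be an undirected loopless multigraph with at least two vertices
and with nonnegative rational edge-costs $c$. Each edge is labelled
\textit{safe} or \textit{unsafe}. For integers $p\ge1$ and $q\ge0$, the
$\pqfgc$ problem asks for a cheapest set $F\subseteq E$ such that $(V,F)$ is
$p$-edge connected after any deletion of at most $q$ unsafe edges. The case
$p=q=1$ is called $\fgc$. When all edges are unsafe, $\fgc$ is the
minimum-cost $2$-edge connected spanning subgraph problem ($\twoecss$).

For $F\subseteq E$ and $S\subseteq V$, let $\delta_F(S)$ be the set of edges
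of $F$ that join $S$ to $V\setminus S$. For a vector $x$ and a set $B$ of its
indices, let $x(B):=\sum_{i\in B}x_i$. In the \textit{Capacitated
$k$-Connected Subgraph} problem ($\capk$), each edge has a nonnegative integer
capacity $u_e$ in place of a label. The task is to find a cheapest
$F\subseteq E$ with $u(\delta_F(S))\ge k$ for all nonempty $S\subsetneq V$.
We write $\umax$ for the largest capacity. Throughout, $k$ is a positive
integer, instances are assumed feasible, and $F^*$ is an optimal solution.

Boyd, Cheriyan, Haddadan and Ibrahimpur \cite{BCHI} lowered the approximation
factor for $\fgc$ from $2.527$ \cite{AHM} to two. Later work gave a constant
factor for $\onekfgc$ for all $k$ \cite{BCKS} and a factor of $O(\log|V|)$ for
$\pqfgc$ \cite{IV}. For $\fgc$ itself, two is still the best factor known.
Even for $\twoecss$, the recent account of Danciu and Ibrahimpur \cite{DI}
lists just two ways to reach this factor: packing arborescences \cite{KV} and
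iterative rounding \cite{Jain}.

\subsection*{Our contributions:}
We give a short proof of the main theorem of \cite{BCHI} and of its two
generalizations. The numbering agrees with that paper.

\begin{theorem}[\cite{BCHI}] \label{thm:fgc}
$\fgc$ can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

\begin{theorem}[\cite{BCHI}] \label{thm:onek}
$\onekfgc$ can be approximated within a factor of $k+1$ in polynomial time.
\end{theorem}

\begin{theorem}[\cite{BCHI}] \label{thm:cap}
$\capk$ can be approximated within a factor of $\min(k,2\umax)$ in polynomial
time.
\end{theorem}

Following Khuller and Vishkin \cite{KV}, Boyd et~al.\ choose a root and
replace each edge by arcs in both directions. We keep this step. They then
compute a cheapest union of $k$ arc-disjoint arborescences. The reduction is
short, but the work is done by two quoted results. One is Edmonds' theorem on
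disjoint arborescences \cite{Edmonds}. The other is the algorithm for the
cheapest packing, which applies weighted matroid intersection to a partition
matroid and the $k$-fold union of a graphic matroid; see
\cite[Chapter~53]{Schrijver}, and \cite{Zhou} for a recent fast version. Our
proof uses no arborescences and no matroids. It consists of two lemmas, both
proved in full.

Lemma~\ref{lem:integral} says that the rooted cut LP has integral extreme
points. This statement is classical; see Frank \cite{Frank79,Frank09}. Its
usual direct proof follows the method of Edmonds and Giles \cite{EG}: uncross
to a laminar family, identify the remaining constraints as a network matrix,
and invoke total unimodularity. We skip these steps by working with all the
tight sets at once. Each arc is redrawn so that it runs from the smallest
tight set containing both of its ends to the smallest one containing its head.
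In the new digraph every node has an integral excess. Hence the fractional
arcs, if there are any, contain a cycle, and the solution can be perturbed
along it.

Smallest tight sets and perturbation along a cycle are standard devices, and
for a laminar family our digraph is the one behind the network matrix of
\cite{EG}. What we add, and have not seen elsewhere, is that closure under
intersection is enough for this construction, so that no laminar family has to
be extracted.

Lemma~\ref{lem:cost} bounds the value of the LP. The point is that the two
directions of an edge need to carry at most $k$ units in total. In
\cite{BCHI} this comes from the decomposition into $k$ arborescences. Here it
comes from the cut constraint for the union of two tight sets.

The gain is in the proof and not in the running time: our algorithm uses
linear programming, whereas that of \cite{BCHI} is combinatorial.

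Section~\ref{sec:polytope} proves the integrality lemma,
Section~\ref{sec:cap} proves Theorem~\ref{thm:cap}, and
Section~\ref{sec:onek} deduces Theorems~\ref{thm:fgc} and~\ref{thm:onek}.
Section~\ref{sec:kone} is an independent supplement. It shortens the proof of
one more result of \cite{BCHI}, taking Jain's theorem \cite{Jain} as given.

\begin{theorem}[\cite{BCHI}] \label{thm:kone}
$\konefgc$ can be approximated within a factor of $4$ in polynomial time.
\end{theorem}

We do not revisit the results of \cite{BCHI} on general $\pqfgc$ or on unit
costs.

\section{The Rooted Cut Polytope} \label{sec:polytope}

In this section, $D=(V,A)$ is a digraph, possibly with parallel arcs, with a
root $r\in V$ and nonnegative integer arc-capacities $u$. An arc $(v,w)$
\textit{enters} a set $S$ if $w\in S$ and $v\notin S$. Let $\din(S)$ be the
set of arcs of $D$ that enter $S$.

\begin{definition}[Rooted cut polytope, tight sets] \label{def:P}
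Let $P$ be the set of all $x\in\mathbb{R}^A$ such that $0\le x\le u$ and
\[
x(\din(S))\ge k \qquad\text{for all nonempty } S\subseteq V\setminus\{r\}.
\]
A nonempty set $S\subseteq V\setminus\{r\}$ is tight for $x$ if
$x(\din(S))=k$.
\end{definition}

\begin{lemma} \label{lem:integral}
Every extreme point of $P$ is integral.
\end{lemma}

\begin{proof}
Let $x\in P$, and suppose that some arc $a$ is \textit{fractional}, that is,
$x_a\notin\mathbb{Z}$. We show that $x$ is not extreme.

Let $\T$ consist of $V$ and all sets that are tight for $x$. If two tight sets
$S,T$ have a common vertex, then
\[
2k\le x(\din(S\cap T))+x(\din(S\cup T))\le x(\din(S))+x(\din(T))=2k,
\]
where the second inequality holds arc by arc. So $S\cap T$ is tight. It
follows that for any vertices $v,w$ there is a unique minimal member $\cl{w}$
of $\T$ containing $w$, and a unique minimal member $\cl{v,w}$ containing both
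$v$ and $w$.

Form a digraph $H$ with node-set $\T$ and arc-set $A$, in which the arc
$(v,w)$ of $D$ has tail $\cl{v,w}$ and head $\cl{w}$. Loops may occur. For
$z\in\mathbb{R}^A$ and a node $T$ of $H$, let the excess $\ex_z(T)$ be the sum
of $z$ over the arcs with head $T$, minus its sum over the arcs with tail $T$.
Then
\begin{equation} \label{eq:key}
z(\din(S))=\sum_{T\in\T:\ T\subseteq S}\ex_z(T)
\qquad\text{for all } S\in\T.
\end{equation}
Indeed, the coefficient of an arc $(v,w)$ on the right is
\[
\mathbf{1}[\cl{w}\subseteq S]-\mathbf{1}[\cl{v,w}\subseteq S]
=\mathbf{1}[w\in S]-\mathbf{1}[\{v,w\}\subseteq S],
\]
which is $1$ if the arc enters $S$ and $0$ otherwise.

First apply \eqref{eq:key} to $z=x$. The left side is $k$, or $0$ if $S=V$, so
by induction on $|S|$ every excess $\ex_x(S)$ is an integer. Thus no node of
$H$ meets exactly one end of a fractional arc. Ignoring directions, the
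fractional arcs therefore contain a cycle of $H$, which may be a loop or have
length two.

Now go around this cycle, and let $z$ be $+1$ on its forward arcs, $-1$ on its
backward arcs, and $0$ on all other arcs. Every excess of $z$ is zero, so
\eqref{eq:key} gives $z(\din(S))=0$ for every tight set $S$. The other cut
constraints are slack at $x$, and $0<x_a<u_a$ on the cycle because $u$ is
integral. Hence $x\pm\varepsilon z\in P$ for small $\varepsilon>0$.
\end{proof}

The digraph $H$ appears only in the analysis. For the algorithm we need a
routine consequence of the fact that an explicitly given rational LP can be
solved in polynomial time \cite{Khachiyan}.

\begin{claim} \label{cl:solve}
If $P\neq\emptyset$ and $c\in\mathbb{Q}^A$, then an extreme point of $P$
minimizing $c^\top x$ can be found in polynomial time.
\end{claim}

\begin{proof}
By the max-flow min-cut theorem, the cut constraints say that for each
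$v\ne r$ there is an $r$--$v$ flow $f^v$ of value $k$ with $0\le f^v\le x$.
With these flows as extra variables, we get an LP of polynomial size. Minimize
$c^\top x$ and then each coordinate of $x$ in turn, fixing each minimum once
it is found. Each step passes to a face of $P$, and the last face is a single
point. That point is integral by Lemma~\ref{lem:integral}, so all the values
that we fix have polynomial encoding length.
\end{proof}

\section{The Capacitated $k$-Connected Subgraph Problem} \label{sec:cap}

We now prove Theorem~\ref{thm:cap}. Let $(G,u,c,k)$ be an instance of $\capk$.

\subsection*{Description of the algorithm:}
Choose any root $r\in V$. Obtain $D$ by replacing each edge $e=vw$ with two
arcs $(v,w)$ and $(w,v)$, each of capacity $u_e$ and cost $c_e$. Find an
extreme point $x$ of $P$ that minimizes $c^\top x$. Return the set $F$ of
edges for which $x$ is positive on at least one of the two arcs.

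\begin{lemma} \label{lem:cost}
There is a point $y\in P$ with $c^\top y\le\min(k,2\umax)\,c(F^*)$.
\end{lemma}

\begin{proof}
Let $y$ be $u_e$ on both arcs of each edge $e\in F^*$, and zero elsewhere.
Then $y(\din(S))=u(\delta_{F^*}(S))$ for all $S$, so $y\in P$. Keep decreasing
single coordinates of $y$ by one, for as long as this can be done within $P$.
At the end, every arc of positive value enters a set that is tight for $y$.

Let $a,a'$ be the two arcs of an edge $e\in F^*$. Since
$y_a+y_{a'}\le2\umax$, it suffices to show that $y_a+y_{a'}\le k$. An arc that
enters a tight set has value at most $k$, so we may assume that both values
are positive. Take tight sets $S$ and $S'$ entered by $a$ and $a'$,
respectively. Every arc that enters $S\cup S'$ enters $S$ or $S'$. But neither
$a$ nor $a'$ enters $S\cup S'$, because this set contains both ends of $e$.
Hence
\[
k\le y(\din(S\cup S'))\le(k-y_a)+(k-y_{a'}),
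\]
which gives $y_a+y_{a'}\le k$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:cap}}
By Lemma~\ref{lem:cost}, $P$ is nonempty, so the algorithm runs in polynomial
time by Claim~\ref{cl:solve}. Consider a cut of $G$, and let $S$ be its side
that avoids $r$. Each edge $e$ of the cut has exactly one arc entering $S$.
The value of $x$ on this arc is at most $u_e$, and is zero if $e\notin F$.
Thus $u(\delta_F(S))\ge x(\din(S))\ge k$, and $F$ is feasible.

By Lemma~\ref{lem:integral}, each edge of $F$ has an arc of value at least
one. With $y$ as in Lemma~\ref{lem:cost}, we get
\[
c(F)\le c^\top x\le c^\top y\le\min(k,2\umax)\,c(F^*). \qedhere
\]
\end{proofof}

\section{A $(k+1)$-Approximation Algorithm for $\onekfgc$} \label{sec:onek}

As noted in \cite{BCHI}, $\onekfgc$ is a special case of the capacitated
problem.

\begin{proofof}{Theorems~\ref{thm:fgc} and~\ref{thm:onek}}
Give capacity $k+1$ to the safe edges and capacity one to the unsafe edges. A
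cut $\delta_F(S)$ can be emptied by deleting at most $k$ unsafe edges exactly
when it has no safe edge and at most $k$ unsafe ones, that is, exactly when
$u(\delta_F(S))\le k$. So the feasible sets of $\onekfgc$ are those of this
instance of $\capk[(k+1)]$, and Theorem~\ref{thm:cap} gives a factor of at
most $k+1$. Theorem~\ref{thm:fgc} is the case $k=1$.
\end{proofof}

\section{A $4$-Approximation Algorithm for $\konefgc$} \label{sec:kone}

The algorithm of \cite{BCHI} for $\konefgc$ first buys a $k$-edge connected
subgraph and then augments it. For the second stage, Boyd et~al.\ prove that
the cuts needing another edge form an uncrossable family, enumerate them, and
run the primal-dual method of \cite{WGMV}. We keep the two stages, and observe
that the second is itself an instance of survivable network design. So the
following result, which \cite{BCHI} offers as one option for the first stage,
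handles both.

\begin{proposition}[\cite{Jain}] \label{pro:jain}
Let $G=(V,E)$ be a multigraph with nonnegative edge-costs, and let each pair
$v,w$ of distinct vertices have a nonnegative integer requirement
$\rho_{vw}$. Call $F\subseteq E$ a solution if $|\delta_F(S)|\ge\rho_{vw}$
whenever $S$ separates $v$ from $w$. If a solution exists, then one of at most
twice the minimum cost can be found in polynomial time.
\end{proposition}

\begin{proofof}{Theorem~\ref{thm:kone}}
By definition, a set is feasible for $\konefgc$ exactly when it has, in every
cut, at least $k$ safe edges or at least $k+1$ edges.

Apply Proposition~\ref{pro:jain} with all requirements equal to $k$. Since
$F^*$ is a solution, the output $F_1$ has $c(F_1)\le2c(F^*)$. Next, make the
edges of $F_1$ free, and apply the proposition with $\rho_{vw}=k+1$ if $v$ and
$w$ are the ends of an unsafe edge of $F_1$, and $\rho_{vw}=0$ otherwise. A
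cut that separates such a pair contains an unsafe edge of $F_1$. It also
contains $k$ safe edges of $F^*$ or $k+1$ edges of $F^*$. Hence $F_1\cup F^*$
is a solution, and the output $F_2$ has $c(F_2\setminus F_1)\le2c(F^*)$.

Return $F_1\cup F_2$, which costs at most $4c(F^*)$. Every cut contains at
least $k$ edges of $F_1$. Either all of them are safe, or the cut separates
the ends of an unsafe edge of $F_1$ and so contains at least $k+1$ edges of
$F_2$. Thus $F_1\cup F_2$ is feasible.
\end{proofof}

\end{document}
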